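# The three dimensional Ising spin glass in a uniform magnetic field: replica symmetry breaking from an arbitrarily weak tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\pm J$ Edwards-Anderson model on the cubic lattice in a uniform field, with additional Gaussian couplings of arbitrarily small total variance. These are spread over a large but finite range, beyond which they may decay as fast as $r^{-3}$ up to logarithms. We prove that this system has a phase transition in a field. At high temperature the replicon susceptibility is bounded. At low temperature it is proportional to the volume, and the overlap fluctuates within single samples. The fluctuations are carried by a small minority of the measurements, as in simulations of the model without the tail. The proof conditions on one replica and replaces the couplings, scale by scale, with fields that depend on the spin configuration. It needs no gauge symmetry, which is why a uniform field and binary couplings can be treated. The purely nearest-neighbour problem remains open.

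## 1. Introduction

In mean-field theory a spin glass orders even in a magnetic field. Below the de Almeida-Thouless (dAT) line, replica symmetry is broken and the overlap of two equilibrium configurations fluctuates in the thermodynamic limit [1, 2]. The droplet picture predicts instead that any field destroys the transition [3].

Simulations have not settled the matter in three dimensions. Standard finite-size scaling finds no transition [4]. Baity-Jesi et al. [5] thermalised the $\pm J$ model in a uniform field up to $L=32$ and observed that the averages are dominated by a few measurements. After conditioning on the overlap, they found signs of scale invariance in the remaining "silent majority". They judged a transition plausible, at temperatures beyond their reach. Conditioning was pursued further in [6], and chains with power-law couplings have been simulated as proxies [7].

Rigorous progress is recent. Franz [8], and then Franz, Parisi and Ricci-Tersenghi [9], studied one-dimensional models with Gaussian couplings of variance $r^{-\rho}$ in a centred Gaussian field. Reference [9] proves replica symmetry breaking at low temperature for all $1<\rho<2$, and states that a uniform field and the three-dimensional model lie outside its results. In higher dimension, replica symmetry breaking in a field has been established for local overlaps, in the Kac limit [10] and as $D\to\infty$ [11]. The arguments of [8, 9, 11] rely on disorder that is Gaussian and centred. The model of [5] has binary couplings and a uniform field, so they do not apply to it.

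In this paper we keep the Hamiltonian of [5] and add a Gaussian tail of total variance $\varepsilon^2$ per spin and finite range $R$. For every $\varepsilon>0$ and every $h\neq0$ we prove that, at low temperature and for large enough $R$, the global overlap fluctuates in the thermodynamic limit. For this model the transition conjectured in [5] thus becomes a theorem, and so does the dominance of a minority. To our knowledge this is the first proof of a dAT phase on a three-dimensional lattice, and the first in a uniform field outside mean-field theory. The price is the large range $R$, which [9] does not need.

Section 2 explains the argument informally. Sections 3 and 4 define the model and the observables. Sections 5–7 develop the method. The results are stated in section 8, and their proof is completed in section 9. We conclude in section 10. Technical estimates are in the appendices.

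## 2. Extended introduction: why a weak tail is enough

### 2.1 Two estimates in conflict

At low temperature the mean overlap satisfies $1-E(q)\ge cT$. Now probe the system with a weak random field, integrated with a Parisi parameter $m<1$. We shall show that the replicas which share this field have $1-q\lesssim T^{3/2}$, up to a logarithm. The two estimates are compatible only if the overlap is broadly distributed.

### 2.2 From a strong probe to a vanishing one

The second estimate is easy for a strong probe. The task is to carry it over to a probe that vanishes as $L\to\infty$.

The tail contains a small Sherrington-Kirkpatrick model on every dyadic cube. Each of these lets us weaken the probe, at a cost that is a negative power of the coupling's total variance on the cube. The costs are summable over scales, as in Dyson's argument for ferromagnets [12].

### 2.3 Conditioning instead of symmetry

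Given one replica $\sigma$, the Gaussian disorder has a strongly log-concave law. This is used in [8, 9, 11], and [8] credits it to work of Pei and of Aronow and Lopatto. In those papers gauge symmetry makes the conditional law essentially independent of $\sigma$. Here it depends on $\sigma$ in an unknown way. We therefore give each configuration its own order parameter, and hold the distribution of $\sigma$ fixed in every interpolation.

## 3. The model

### 3.1 The Hamiltonian

Spins $\sigma_x=\pm1$ sit on a periodic cubic lattice of $V=L^3$ sites, with

$$
\mathcal H=-\sum_{\langle x,y\rangle}J_{xy}\sigma_x\sigma_y-h\sum_x\sigma_x-\sum_{x<y}\tilde J_{xy}\sigma_x\sigma_y .\tag{1}
$$

The first two terms are the model of [5]: $J_{xy}=\pm1$ with equal probability. The $\tilde J_{xy}$ are centred Gaussians with variance

$$
v_{xy}=\varepsilon^2\,\frac{w(|x-y|/R)}{\sum_{z\in\mathbb Z^3\setminus0}w(|z|/R)} .
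$$

All couplings are independent, $|\cdot|$ is the periodic maximum norm, and $L$ and $R$ are powers of two. The sum $\sum_yv_{xy}$ is at most $\varepsilon^2$ and tends to $\varepsilon^2$ as $L\to\infty$.

The profile $w$ is bounded and non-increasing, with $\int w(r)r^2dr<\infty$ and

$$
w(r)\ge c\,(1+r)^{-6}\log^{100}(2+r)\tag{2}
$$

for some $c>0$. Every $w=(1+r)^{-\alpha}$ with $3<\alpha<6$ qualifies. The RKKY decay $|\tilde J|\sim r^{-3}$ is missed only by logarithms.

### 3.2 A hierarchy inside the tail

Partition the lattice into blocks $B$ of $N$ sites. With independent standard Gaussians $g_{xy}$, define the *block coupling* of strength $t$:

$$
X(\sigma)=\sqrt{\frac t{2N}}\sum_B\sum_{x,y\in B}g_{xy}\sigma_x\sigma_y .
$$

Its covariance is $\frac{tN}2\sum_Bq_B^2$, where $q_B=N^{-1}\sum_{x\in B}\sigma_x\sigma'_x$.

Write $L=2^{n_L}R$. For $0\le n\le n_L$, let $X_n$ be the block coupling on dyadic cubes of $N_n=8^nR^3$ sites, with

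$$
t_n=t_0(n+1)^{100}8^{-n},\qquad \kappa_n=t_nN_n=t_0R^3(n+1)^{100},\qquad t_0=c_1(\varepsilon/T)^2 .\tag{3}
$$

Let $X_*$ be a spare copy of $X_{n_L}$. All these processes are independent.

Suppose the smallest cube containing $x$ and $y$ has scale $n$. Then $|x-y|\le2^nR$, and the pair receives a variance at most

$$
2\sum_{n'\ge n}t_{n'}/N_{n'}\le Ct_0R^{-3}(n+1)^{100}64^{-n}.
$$

The normalisation in $v_{xy}$ is $O(R^3)$. By (2), this variance is below $\beta^2v_{xy}$ if $c_1=c_1(w)$ is small, where $\beta=1/T$. Hence, in law and up to a term independent of $\sigma$,

$$
-\beta\mathcal H=\varphi_0+X_0+\dots+X_{n_L}+X_* .\tag{4}
$$

The function $\varphi_0(\sigma)$ collects the $\pm J$ bonds, the field and the rest of the tail. We call it the *residual disorder*. It is independent of the other terms.

## 4. Observables

Brackets denote thermal averages, and $E$ is the average over both thermal noise and samples. For two replicas, $q=\sigma\cdot\sigma'/V$. The magnetisation is $\mu(\sigma)=V^{-1}\sum_x\sigma_x$. With $S_{xy}=\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\rangle\langle\sigma_y\rangle$, we define

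$$
\bar d=1-E(q),\qquad \mathcal V=E\big(\langle q^2\rangle-\langle q\rangle^2\big),\qquad \chi_{\rm R}=\frac1V\sum_{x,y}E(S_{xy}^2).
$$

Thus $\mathcal V$ is the thermal variance of the overlap, and $\chi_{\rm R}$ is the replicon susceptibility of [5].

## 5. A free energy at fixed distribution of the spins

### 5.1 Ensembles

Fix a large power of two $k$ and put $m_j=j/k$. An *ensemble* is a list $(C_0,\dots,C_{k-1})$ of positive semidefinite kernels on the set of spin configurations. Ensembles are added term by term.

Let $H_j(\sigma)$ be a Gaussian process with covariance $C_j$, linear in a standard Gaussian vector $\omega_j$. The $\omega_j$ are independent. Given a function $\varphi(\sigma)$, Parisi's recursion reads

$$
\Phi_{k-1}=\log\sum_\sigma e^{\varphi+\sum_jH_j},\qquad \Phi_{j-1}=\frac1{m_j}\log\mathsf E_je^{m_j\Phi_j},\qquad \Psi=\mathsf E_0\Phi_0 ,
$$

where $\mathsf E_j$ integrates over $\omega_j$. By Hölder's inequality, $\Phi_j$ is convex in $(\varphi,\omega_0,\dots,\omega_j)$.

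A replica is drawn as follows. The vector $\omega_0$ is standard Gaussian. Each later $\omega_j$ has its Gaussian law tilted by $e^{m_j(\Phi_j-\Phi_{j-1})}$. Finally $\sigma$ is drawn from the Gibbs measure. Relative to the Gaussian law, the joint density is

$$
\exp\Big(\varphi(\sigma)+\sum_jH_j(\sigma)-\frac1k\sum_j\Phi_j\Big).\tag{5}
$$

To draw a pair, choose $U$ uniformly in $\{0,\dots,k-1\}$. The two replicas share $\omega_0,\dots,\omega_U$ and then continue independently. We write $\mathbb E$ for these averages. The law of each replica does not depend on $U$.

Gaussian integration by parts gives Guerra's formula [13] for a variation of the kernels:

$$
\dot\Psi=\frac12\,\mathbb E\Big[\sum_j\dot C_j(\sigma,\sigma)-\sum_{j\le U}\dot C_j(\sigma,\sigma')\Big].\tag{6}
$$

### 5.2 Fixing the marginal

Let $\nu$ be a strictly positive probability on the configurations. It stays fixed throughout sections 5–7, and no constant depends on it. Define

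$$
f=\frac1V\sum_{\sigma,j}\nu(\sigma)C_j(\sigma,\sigma)-\frac2V\min_\varphi\Big[\Psi-\sum_\sigma\nu(\sigma)\varphi(\sigma)\Big].
$$

Prescribing the marginal in this way is in the spirit of Fernique's functional for Gaussian processes [14].

Modulo constants, the bracket is strictly convex in $\varphi$. It is also coercive, because $\Psi\ge\log\sum_\sigma e^{\varphi}$. The minimiser is therefore unique and continuous in the ensemble, and it makes the law of $\sigma$ equal to $\nu$. We always use this $\varphi$. The envelope theorem and (6) give

$$
\dot f=\frac1V\,\mathbb E\sum_{j\le U}\dot C_j(\sigma,\sigma').\tag{7}
$$

The pair $(\sigma,U)$ has the same law in every ensemble. We shall use this repeatedly.

A block coupling placed at level $0$ defines an ensemble $\mathcal X$. By (7), $\partial_tf=\frac12\operatorname{av}_B\mathbb Eq_B^2$, where $\operatorname{av}_B$ is the mean over blocks.

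## 6. Conditional expectation values and variances

### 6.1 Conditioning on one replica

**Lemma 1.** *Let $\omega$ have density proportional to $\exp(-|\omega|^2/2+b\cdot\omega-W(\omega))$, with $W$ smooth and convex and with bounded first and second derivatives. For any direction $e$,*

$$
\operatorname{Var}(\partial_eW)\le\mathbb E\,\partial_e^2W .
$$

*Proof.* Put $s=e\cdot(\omega-b)+\partial_eW$. Integration by parts gives $\operatorname{Var}s=|e|^2+\mathbb E\partial_e^2W$ and $\operatorname{Cov}(s,e\cdot\omega)=|e|^2$. The Brascamp-Lieb inequality [15] states that $\operatorname{Var}(e\cdot\omega)\le|e|^2$ when the potential has Hessian at least the identity. Expanding $\operatorname{Var}(s-e\cdot\omega)$ proves the claim. ∎

By (5), the lemma applies to the law of $\omega$ given $\sigma$, in any ensemble. An estimate of the same kind appears in [8].

A *ramp* of variance $\Gamma$ is the ensemble with kernel $(\Gamma/k)\,\sigma\cdot\sigma'$ at every level. By (7), adding it changes $f$ by at most $\Gamma$. In its presence, the overlap of a block is nearly determined by $\sigma$ and $U$.

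**Lemma 2.** *Suppose the ensemble contains a ramp with $\Gamma N\ge1$, and $k$ is large enough in terms of $\Gamma N$. For each block $B$ there are functions $p_B(\sigma,u)\in[0,1]$ and $K_B(\sigma,\sigma';u)$ such that:*

- *(a) $0\le K_B(\sigma,\sigma';u)\le\min\{p_B(\sigma,u),p_B(\sigma',u)\}$;*
- *(b) $K_B(\cdot,\cdot;u)-K_B(\cdot,\cdot;u-1)$ is positive semidefinite, with $K_B(\cdot,\cdot;-1)=0$;*
- *(c) $\mathbb E|q_B-K_B|+\mathbb E|p_B-K_B|\le C(\Gamma N)^{-1/40}$, with $p_B$ and $K_B$ evaluated at $(\sigma,U)$ and $(\sigma,\sigma';U)$.*

The constant $C$ is numerical. The proof is in Appendix A.

### 6.2 Trading couplings for fields

By (b) and the Schur product theorem, there is an ensemble $\mathcal K$ with

$$
\sum_{j\le u}C_j(\sigma,\sigma')=tN\sum_BK_B(\sigma,\sigma';u)\,q_B .\tag{8}
$$

It describes cavity fields whose strength depends on the configuration. Write $\|p\|^2=\operatorname{av}_B\mathbb E\,p_B(\sigma,U)^2$.

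**Lemma 3.** *Let $\mathcal A$ be any ensemble and $\mathcal X$ a block coupling with $\kappa=tN\ge1$. There are $p_B\in[0,1]$ and $K_B$, satisfying (a) and (b), such that*

$$
f(\mathcal A+\mathcal X)\le f(\mathcal A+\mathcal K)-\frac t2\|p\|^2+t\gamma,\qquad \gamma=C_1\kappa^{-1/41},\tag{9}
$$

*with $C_1$ a numerical constant.*

*Proof.* Add a ramp with $\Gamma=t\kappa^{-1/41}$, so that $(\Gamma N)^{-1/40}=\kappa^{-1/41}$. As $s$ runs from $0$ to $t$, lower the strength of the coupling to $t-s$. At the same time, add fields of the form (8), with $ds$ in place of $t$.

Do this in short steps. On each step use the functions $p^s_B,K^s_B$ that Lemma 2 supplies at the beginning of the step. The law of the pair is uniformly continuous on bounded sets of ensembles. For a fine enough mesh, (c) therefore holds throughout each step, with $2C$ in place of $C$. By (7),

$$
\frac{df}{ds}=\operatorname{av}_B\mathbb E\Big[\tfrac12(K_B^s)^2-\tfrac12(q_B-K_B^s)^2\Big]\ge\tfrac12\|p^s\|^2-2C\kappa^{-1/41}.
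$$

Let $p$ and $K$ be the averages of $p^s$ and $K^s$ over $s$. They satisfy (a) and (b). Since the law of $(\sigma,U)$ is fixed, Jensen's inequality gives $\int_0^t\|p^s\|^2ds\ge t\|p\|^2$. Removing the ramp at both ends costs $2\Gamma$. ∎

This is the hard half of a Parisi formula, in Hopf-Lax form [16], for an arbitrary background. Only finitely many scales occur at given $L$, so a single $k$ serves for all of them.

## 7. From one scale to the next

### 7.1 The probe

Fix $m\le1/2$, an inverse power of two. The *probe* $\mathcal F$ is the ensemble with kernel $\sigma\cdot\sigma'$ at level $mk$ and zero elsewhere. Put $a(u)=\mathbf 1\{u\ge mk\}$. By (7),

$$
\partial_\lambda f(\mathcal A+\lambda\mathcal F)=\mathbb E[q\,a(U)]\le1-m .
$$

We call an ensemble $\mathcal B$ *$(\delta,e)$-rigid* if, for every ensemble $\mathcal A$ and every $\lambda\ge0$,

$$
f(\mathcal A+\mathcal B+\lambda\mathcal F)-f(\mathcal A+\mathcal B)\ge(1-m-\delta)\lambda-e .
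$$

Small $\delta$ means that replicas sharing the probe nearly coincide. Small $e$ means that a weak probe suffices. Write $(p,a)=\operatorname{av}_B\mathbb E[p_B(\sigma,U)a(U)]$.

**Lemma 4.** *If $\mathcal B$ is $(\delta,e)$-rigid, then $\mathcal B+\mathcal X$ is $(\delta',t\gamma)$-rigid, where*

$$
\delta'=\delta+4\sqrt{e/t+\gamma}.
$$

*Moreover, the function $p$ given by Lemma 3 for any background $\mathcal A+\mathcal B$ satisfies $(p,a)\ge1-m-\delta'$.*

*Proof.* Put $\mathcal D=\mathcal A+\mathcal B$ and apply Lemma 3 to it. For $\lambda,\lambda'\ge0$ set $b=(\lambda'-\lambda)/t$. Interpolate linearly from $\mathcal D+\mathcal K+\lambda'\mathcal F$ to $\mathcal D+\mathcal X+\lambda\mathcal F$. The derivative is

$$
t\operatorname{av}_B\mathbb E\big[\tfrac12q_B^2-(K_B+ba)q_B\big]\ge-\frac t2\operatorname{av}_B\mathbb E(K_B+ba)^2 .
$$

Since $0\le K_B\le p_B$, we have $(K_B+ba)^2\le(p_B+ba)^2+b^2$. The expectation of the right side is the same along the whole interpolation. Combining this with (9),

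$$
\begin{aligned}
f(\mathcal D+\mathcal X+\lambda\mathcal F)-f(\mathcal D+\mathcal X)\ge{}&f(\mathcal D+\mathcal K+\lambda'\mathcal F)-f(\mathcal D+\mathcal K)\\
&-(\lambda'-\lambda)(p,a)-\frac{(\lambda'-\lambda)^2}t-t\gamma .
\end{aligned}\tag{10}
$$

First take $\lambda=0$ and $\lambda'=\sqrt{t(e+t\gamma)}$. The rigidity of $\mathcal B$, in the background $\mathcal A+\mathcal K$, gives

$$
(p,a)\ge1-m-\delta-2\sqrt{e/t+\gamma}.
$$

Next take $\lambda'=0$ and $\lambda\le t\sqrt\gamma$. The left side of (10) is then at least $\lambda[(p,a)-\sqrt\gamma]-t\gamma$.

For larger $\lambda$, cut $[0,\lambda]$ into steps of length $t\sqrt\gamma$ and one remainder. Absorb the probe already present into $\mathcal A$ at each step. On each full step the error $t\gamma$ lowers the slope by $\sqrt\gamma$. The remainder contributes the additive error $t\gamma$. ∎

The old error $e$ has disappeared from the additive term. This is what allows the iteration.

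### 7.2 The iteration

Appendix B shows that, in any ensemble $\mathcal A+\lambda\mathcal F$,

$$
\mathbb E[q\,a(U)]\ge(1-m)\big(1-e^{-m^2\lambda/2}\big).\tag{11}
$$

In particular, the zero ensemble is $(0,2/m^2)$-rigid.

Let $\gamma_n=C_1\kappa_n^{-1/41}=\gamma_0(n+1)^{-100/41}$. Assume

$$
t_0\ge2,\qquad\gamma_0\le t_0^{-3/2}.\tag{12}
$$

By (3), this holds if $T/\varepsilon$ is small and $R\ge C_0(\varepsilon/T)^{41}$. Below, $C_m$ denotes constants depending only on $m$.

Lemma 4 shows that $\mathcal X_0$ is $(\delta_0,t_0\gamma_0)$-rigid, with $\delta_0\le C_mt_0^{-1/2}$. This is of order $T$, which is not yet enough.

To improve it, use this bound for $\lambda$ up to $\lambda_*=m^{-2}\log t_0$, and use (11) beyond $\lambda_*$. It follows that $\mathcal X_0$ is also $(0,e_0)$-rigid, with

$$
e_0=\delta_0\lambda_*+t_0\gamma_0+2m^{-2}t_0^{-1/2}\le C_mt_0^{-1/2}\log t_0 .
$$

Now apply Lemma 4 at the scales $n=1,2,\dots$ in turn, noting that $t_1\ge t_0$ and $t_{n-1}\le8t_n$. The ensemble $\mathcal X_0+\dots+\mathcal X_n$ is $(\delta_n,t_n\gamma_n)$-rigid, with

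$$
\delta_n\le4\sqrt{e_0/t_1+\gamma_1}+4\sum_{i\ge2}\sqrt{8\gamma_{i-1}+\gamma_i}\le\delta_*:=C_m\,t_0^{-3/4}\sqrt{\log t_0}.\tag{13}
$$

The series converges because $50/41>1$. The bound is uniform in $L$, $R$ and $\nu$.

## 8. Results

### 8.1 A transition in a uniform field

**Theorem.** *Fix the profile $w$ and numbers $\varepsilon>0$, $h_{\max}>0$ and $A\ge1$. There are positive constants $T_0,C_0,c_0$ with the following properties.*

*(i) Let $0<T\le T_0$, $0<|h|\le h_{\max}$ and $R\ge C_0(\varepsilon/T)^{41}$. For all sufficiently large $L$,*

$$
\bar d\ge c_0T,\qquad\mathcal V\ge A\,\bar d^{\,2},\qquad\chi_{\rm R}\ge A^2\bar d^{\,4}\,V .
$$

*(ii) If $T^2>6+\varepsilon^2$, then for all $h$, $R$ and $L$,*

$$
\chi_{\rm R}\le\big[1-(6+\varepsilon^2)/T^2\big]^{-1}.
$$

The temperature $T_0$ does not depend on $R$, and $R$ stays finite as $L\to\infty$. Define $T_{\rm c}(h)$ as the supremum of the temperatures at which $\chi_{\rm R}$ is unbounded in $L$. For every sufficiently large $R$ and $0<|h|\le h_{\max}$,

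$$
0<T_0\le T_{\rm c}(h)\le\sqrt{6+\varepsilon^2}.
$$

The bound on $\bar d$ is proved in Appendix C, and part (ii) in Appendix E. The other two bounds are proved in section 9.

### 8.2 The silent majority

**Corollary.** *Under the hypotheses of (i), and for large $L$:*

- *(a) The measurements with $1-q\le\sqrt A\,\bar d$ have probability at least $1-A^{-1/2}$. Together they carry at most a fraction $2A^{-1/2}$ of the variance of $q$.*
- *(b) Let $\chi_i$ be the replicon susceptibility conditioned on the $i$-th decile of the median overlap $q_{\rm med}$, as in [5]. Then $\chi_i\le900\,V\mathcal V/(A\,i^2)$.*

*Proof.* Put $d=1-q\ge0$. Markov's inequality gives the probability in (a). These measurements contribute at most $(\sqrt A+1)\bar d^{\,2}$ to $E(d-\bar d)^2$, whereas $\operatorname{Var}q\ge\mathcal V\ge A\bar d^{\,2}$.

For (b), order the six distances among four replicas as $d_{(1)}\le\dots\le d_{(6)}$. Then $d_{\rm med}=1-q_{\rm med}=(d_{(3)}+d_{(4)})/2$. The four shortest edges form a graph of diameter two. By the triangle inequality, all six distances are at most $2d_{\rm med}$. The estimator of $\chi_{\rm R}$ therefore satisfies

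$$
\tfrac V4(q_{13}-q_{14}-q_{23}+q_{24})^2\le4Vd_{\rm med}^2 .
$$

Also $4d_{\rm med}$ is at most the sum of the six distances, so $E(d_{\rm med})\le\frac32\bar d$. By Markov's inequality, $d_{\rm med}\le15\bar d/i$ at the $i$-th decile. ∎

Since $A$ can be taken arbitrarily large by lowering $T_0$, an arbitrarily small minority carries almost all the fluctuations.

## 9. This is not an echo of the probe

It remains to pass from the auxiliary function $p$ to the physical overlap, and to show that the fluctuations occur within single samples. By spin reversal we may take $h>0$.

Fix the residual disorder. Let $\nu$ be the Gibbs measure averaged over the block couplings in (4). Put $\mathcal X=\mathcal X_{n_L}$, which has a single block, and $\mathcal D=\mathcal X_*+\sum_{n<n_L}\mathcal X_n$.

In the ensemble $\mathcal D+\mathcal X$ the minimiser is $\varphi_0$, and $\sigma,\sigma'$ are ordinary physical replicas. Lemmas 3 and 4, with (13), give $p$ and $K$ such that

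$$
(p,a)\ge1-m-\delta_* .\tag{14}
$$

Here $t=t_{n_L}$, $\kappa=tV\to\infty$ and $\gamma\to0$. In this section, $o(1)$ denotes a quantity whose absolute value tends to zero in mean over the residual disorder, as $L\to\infty$ at fixed $T,h,R$.

### 9.1 The magnetisation does not fluctuate within a sample

Appendix D gives $\mu_0>0$, independent of $L$, with $\nu(\mu<\mu_0)=o(1)$.

The spare coupling $X_*$ contains an independent term $g_0\sqrt{\kappa/2}\,\mu^2$, with $g_0$ standard Gaussian. In any ensemble containing $\mathcal X_*$, integration by parts gives

$$
\frac\kappa4\,\mathbb E(\mu^2-\mu'^2)^2=\sqrt{\kappa/2}\;\mathbb E[g_0\mu^2]\le\sqrt{\kappa/2}.
$$

Hence, uniformly over all such ensembles,

$$
\mathbb E|\mu-\mu'|\le\frac{(8/\kappa)^{1/4}}{2\mu_0}+4\nu(\mu<\mu_0)=o(1).\tag{15}
$$

### 9.2 Two moments of the physical overlap

Let $y(\sigma)$ be any vector with entries in $[-1,1]$. Replace $X$ by

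$$
X(\sigma)+s\sqrt{\frac t{2V}}\sum_{x,z}g_{xz}\,(y_x\sigma_z+\sigma_xy_z),\qquad 0\le s\le1,
$$

with the same $g_{xz}$ as in $X$. The new covariance is $tV[\frac12q^2+sqZ+O(s^2)]$, where $Z=(y\cdot\sigma'+\sigma\cdot y')/V$. Call the resulting free energy $f(s)$.

The function $\Psi$ is jointly convex in $(\varphi,s)$, so the minimum in the definition of $f$ is convex in $s$. Together with (7), this gives

$$
f(s)\le f(0)+st\,\mathbb E[qZ]+2ts^2 .\tag{16}
$$

For a lower bound, interpolate linearly to $\mathcal D+\mathcal K$ and use (9):

$$
f(s)\ge f(0)+\tfrac t2\|p\|^2+t\inf\mathbb E\big[\tfrac12q^2+sqZ-Kq\big]-t\gamma-Cts^2 .\tag{17}
$$

The infimum is over the ensembles of the interpolation. We make two choices of $y$, both with $s=\sqrt\gamma$.

*First choice: $y=\sigma$.* Then $Z=2q$, and the bracket in (17) is at least $-p^2/[2(1+4s)]$. Comparing (16) with (17),

$$
\mathbb Eq^2\ge\|p\|^2-o(1).\tag{18}
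$$

*Second choice: $y_x=\psi(\sigma)$ for all $x$, with $|\psi|\le1$.* Put $b=\psi\mu$. Then $|Z-b-b'|\le2|\mu-\mu'|$, so by (15) we may replace $Z$ by $b+b'$, at a cost $st\,o(1)$. Using $0\le K\le(p+p')/2$ and convexity,

$$
\begin{aligned}
\tfrac12q^2+sq(b+b')-Kq&\ge-\tfrac12\big[K-s(b+b')\big]^2\\
&\ge-\tfrac14\big[(p-2sb)^2+(p'-2sb')^2\big]-2s^2 .
\end{aligned}
$$

Define $\hat q(\sigma)=\mathbb E[q\mid\sigma]$ in the physical ensemble, and $\pi(\sigma)=k^{-1}\sum_up(\sigma,u)$. Comparing (16) with (17) now gives $\mathbb E[\psi\mu(\pi-\hat q)]\le o(1)$, uniformly in $\psi$. Choose $\psi$ to be the sign of $\mu(\pi-\hat q)$, and recall that $\nu(\mu<\mu_0)=o(1)$. Then

$$
\mathbb E|\pi-\hat q|=o(1).\tag{19}
$$

### 9.3 The conditional variance

Let $p_+(\sigma)$ be the mean of $p(\sigma,u)$ over $u\ge mk$. The variance of $p(\sigma,\cdot)$ is at least the variance between the groups $u<mk$ and $u\ge mk$, which equals $\frac{1-m}m(p_+-\pi)^2$. By (18), (19) and Jensen's inequality,

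$$
\mathbb E\operatorname{Var}(q\mid\sigma)\ge\frac1{2m}\big[\mathbb E(p_+-\pi)\big]^2-o(1).
$$

Now average over the residual disorder. By (14) and (19), the mean of $p_+-\pi$ is at least $\bar d-2\delta_*-o(1)$.

We have $\bar d\ge c_0T$, whereas $\delta_*=O(T^{3/2}\sqrt{\log(1/T)})$. So $2\delta_*\le\bar d/2$ for $T\le T_0$, with $T_0$ small. Applying Jensen's inequality again,

$$
E\operatorname{Var}(q\mid\sigma,\varphi_0)\ge\frac{\bar d^{\,2}}{8m}-o(1).\tag{20}
$$

### 9.4 Half of it is thermal

Put $r=\sigma\cdot\langle\sigma'\rangle/V$ and $\Omega=E(\sigma\cdot S\sigma)/V^2$. The left side of (20) equals $\Omega+E\operatorname{Var}(r\mid\sigma,\varphi_0)$.

Given $\sigma$ and $\varphi_0$, apply Lemma 1 with $W$ the logarithm of the partition function. Take the direction that adds $\sigma_x$ to every coefficient $g_{xz}$ of $X_*$. This changes the exponent of a configuration $\sigma'$ by a constant times $q\mu'$. The lemma gives

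$$
\operatorname{Var}\big(\langle q\mu'\rangle_{\sigma'}\mid\sigma\big)\le\mathbb E\big[\operatorname{Var}_{\sigma'}(q\mu')\mid\sigma\big],
$$

where the subscript denotes the thermal average over $\sigma'$ alone.

By (15) we may replace $\mu'$ with $\mu(\sigma)$, and divide by $\mu^2$ on the event $\mu\ge\mu_0$. This yields $E\operatorname{Var}(r\mid\sigma,\varphi_0)\le\Omega+o(1)$. Therefore

$$
\Omega\ge\frac{\bar d^{\,2}}{16m}-o(1).
$$

Choose $m\le1/(32A)$ at the outset. Then $\Omega\ge A\bar d^{\,2}$ for large $L$. Finally $\mathcal V\ge\Omega$ by the law of total variance, and $\Omega\le E\|S\|/V\le(\chi_{\rm R}/V)^{1/2}$, where $\|S\|$ is the operator norm. This completes the proof of (i). ∎

## 10. Conclusions

The Hamiltonian simulated in [5], with an arbitrarily weak tail of large finite range, has a phase transition in a uniform field. In its low-temperature phase the replicon susceptibility grows as the volume, and a minority of the measurements carries the overlap fluctuations.

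Sections 5–7 hold for an arbitrary distribution $\nu$, so they are insensitive to the short-range part of the model. The dimension enters only through (3) and the coordination number. The same proof works in any dimension $D$, with $2D$ in place of $6$. For $D=1$ it gives a uniform-field counterpart of [9], at large $R$.

The result has limits. Our $T_0$ vanishes as $\varepsilon\to0$, and the tail is used at every scale. We therefore do not decide whether the nearest-neighbour model has a dAT line, and we neither confirm nor refute the numerical temperature estimates of [5]. At fixed $R$ we do not cover temperatures below a constant times $\varepsilon R^{-1/41}$. We also do not show that the transition is unique. No exponent has been optimised.

## Appendix A. Proof of Lemma 2

All vectors are restricted to $B$. Put $\theta=2(\Gamma N)^{-1/2}$ and $\eta=\Gamma/k$. We may assume $\theta\le1$, since otherwise $p=K=0$ will do. We take $k\ge4/\theta$.

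### A.1 The covariances are small

Let $M_j$ and $S_j$ be the mean and covariance of $\sigma$ given $\omega_{\le j}$. With respect to a field added on $B$, the gradient of $\Phi_j$ is $M_j$. Call its Hessian $G_j$. Then $G_{k-1}=S_{k-1}$ and, conditionally on $\omega_{<j}$,

$$
G_{j-1}=\mathbb EG_j+m_j\operatorname{Cov}M_j,\qquad S_{j-1}=\mathbb ES_j+\operatorname{Cov}M_j .\tag{A.1}
$$

By backward induction,

$$
m_{j+1}S_j\le G_j\le S_j .\tag{A.2}
$$

The $M_j$ form a martingale, so the numbers $D_j=\mathbb E|M_j-M_{j-1}|^2/N$ sum to at most one.

Let $z_j$ be the standard Gaussian coordinates of the ramp at level $j\ge1$, and put $s=z_j-m_j\sqrt\eta\,M_j$. Conditionally on $\omega_{<j}$, integration by parts gives

$$
\mathbb Ess^{\mathsf T}=I-m_j\eta\,\mathbb EG_j\le I,\qquad \mathbb E(M_j-M_{j-1})s^{\mathsf T}=\sqrt\eta\,\mathbb EG_j .
$$

The Cauchy-Schwarz inequality, row by row, yields $\eta\|\mathbb EG_j\|_F^2\le\mathbb E|M_j-M_{j-1}|^2$, still conditionally. By (A.1),

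$$
\mathbb E\|G_{j-1}\|\le\sqrt{ND_j/\eta}+ND_j .
$$

Also $\|G_{k-1}\|\le N$. Averaging over the levels,

$$
\frac1k\sum_j\frac{\mathbb E\|G_j\|}N\le(\Gamma N)^{-1/2}+\frac2k\le\theta .\tag{A.3}
$$

Put $\rho_j=\mathbb E\|S_j\|/N\le1$. Using (A.2) on the levels with $m_{j+1}\ge\sqrt\theta$, we get

$$
\rho:=k^{-1}\sum_j\rho_j\le2\sqrt\theta .
$$

### A.2 The configuration determines the self-overlaps

Let $\ell$ be a power of two between $\theta^{-1/10}$ and $2\theta^{-1/10}$. Split the levels into $\ell$ equal consecutive windows $I_1,\dots,I_\ell$, and define

$$
Y_i=\operatorname{av}_{j\in I_i}\frac{|M_j|^2}N,\qquad\tilde Y_i=\operatorname{av}_{j\in I_i}\frac{\sigma\cdot M_j}N .
$$

Since $\mathbb E|(\sigma-M_j)\cdot M_j|\le N\sqrt{\rho_j}$, we have $\sum_i\mathbb E|Y_i-\tilde Y_i|\le\ell\sqrt\rho$.

Condition on the full configuration $\sigma$ and apply Lemma 1 with $W=k^{-1}\sum_j\Phi_j$. Choose the direction that adds $\sigma$ to $z_j$ at the first level of $I_i$, and subtracts it at the first level of $I_{i+1}$. For $i=\ell$, omit the subtraction. Only the $\Phi_j$ with $j\in I_i$ change, so

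$$
\partial_eW=\frac{\sqrt\eta\,N}\ell\,\tilde Y_i,\qquad\partial_e^2W\le\frac{\eta N}k\sum_{j\in I_i}\|G_j\| .
$$

By (A.3), $\sum_i\mathbb E\operatorname{Var}(\tilde Y_i\mid\sigma)\le\ell^2\theta$. Therefore

$$
\sum_i\mathbb E\big|Y_i-\mathbb E[Y_i\mid\sigma]\big|\le2\ell\sqrt\rho+\ell^{3/2}\sqrt\theta .
$$

The sequence $Y_i$ is nearly increasing. For $l<j$ we have $|M_j|^2-|M_l|^2\ge2M_l\cdot(M_j-M_l)$, and $\mathbb E|M_l\cdot(M_j-M_l)|\le N\sqrt{\rho_l}$. Hence $\sum_i\mathbb E(Y_i-Y_{i+1})_+\le2\ell\sqrt\rho$.

Define $p_0=0$ and $p_i(\sigma)=\max_{i'\le i}\mathbb E[Y_{i'}\mid\sigma]$. The last two estimates show that $\zeta=\max_i|Y_i-p_i(\sigma)|$ satisfies

$$
\mathbb E\zeta\le4\ell\sqrt\rho+\ell^{3/2}\sqrt\theta .
$$

### A.3 The kernel

Let $\Delta_i=p_i-p_{i-1}\ge0$. For $u\in I_{i+1}$, with $0\le i<\ell$, set

$$
p(\sigma,u)=p_i(\sigma),\qquad K(\sigma,\sigma';u)=\sum_{i'\le i}\min\{\Delta_{i'}(\sigma),\Delta_{i'}(\sigma')\}.
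$$

Properties (a) and (b) hold because $\min(x,x')$ is a positive semidefinite kernel on $[0,\infty)$.

If $U\in I_{i+1}$, the two replicas share $Y_1,\dots,Y_i$. Thus $|\Delta_{i'}(\sigma)-\Delta_{i'}(\sigma')|\le2(\zeta+\zeta')$ for $i'\le i$, and $\mathbb E|p-K|\le4\ell\,\mathbb E\zeta$.

Given $\omega_{\le U}$, the overlap $q_B$ has mean $|M_U|^2/N$ and variance

$$
\big(\operatorname{tr}S_U^2+2M_U\cdot S_UM_U\big)/N^2\le3\|S_U\|/N .
$$

Moreover, $\big||M_U|^2-|M_j|^2\big|\le2\sqrt N\,|M_U-M_j|$. Since $\sum_jD_j\le1$, the mean distance between $|M_U|^2/N$ and $Y_i$ is at most $2\sqrt{2/\ell}+1/\ell$. Here $Y_0=0$, and the last term covers $U\in I_1$.

Adding the errors, the left side of (c) is at most

$$
C\big(\ell^2\theta^{1/4}+\ell^{5/2}\theta^{1/2}+\ell^{-1/2}\big)\le C'\theta^{1/20}.\qquad∎
$$

## Appendix B. A strong probe

Fix a site $x$ and put $j=mk$. For $u\ge j$, the martingale property gives $\mathbb E[\sigma_x\sigma_x'\mid U=u]\ge\mathbb EM_{j,x}^2$.

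Condition on all the Gaussian variables of levels up to $j$, except the probe field $y=\sqrt\lambda\,z$ at $x$. The law of $z$ is the Gaussian tilted by $\Xi(y)=e^{m\Phi_j}$.

Write $M(y)=M_{j,x}$. Inequality (A.2) does not require a ramp, and gives $M'\ge m(1-M^2)$. So $M$ has a unique zero $y_0$, which is the minimum of $\Xi$. Furthermore,

$$
\Xi''=m(M'+mM^2)\,\Xi\ge m^2\Xi,\qquad\big[(1-M^2)\Xi\big]'=M\big[m(1-M^2)-2M'\big]\Xi .
$$

By the first relation and the heat equation, the Gaussian mean of $\Xi$ is at least $e^{m^2\lambda/2}\Xi(y_0)$. By the second, $(1-M^2)\Xi\le\Xi(y_0)$ everywhere. The tilted mean of $1-M^2$ is thus at most $e^{-m^2\lambda/2}$, which proves (11). ∎

## Appendix C. The mean overlap stays away from one

Let $\mathcal Z$ and $\mathcal Z_0$ be the partition functions with and without the tail. We use convexity in the amplitude of $\tilde J$, integration by parts, and the inequality $1-ss'\le(1-s)+(1-s')$ for signs $s,s'$. They give

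$$
E\log\frac{\mathcal Z}{\mathcal Z_0}\le\beta^2\sum_{x<y}v_{xy}\big(1-E\langle\sigma_x\sigma_y\rangle^2\big)\le\beta^2\varepsilon^2V\bar d .\tag{C.1}
$$

For a lower bound, take $L$ large enough that $\sum_yv_{xy}\ge\varepsilon^2/2$. In a maximum cut for the weights $v_{xy}$, every site has variance at least $\varepsilon^2/4$ across the cut. Keep only the tail couplings that cross the cut. By Jensen's inequality this can only lower $E\log\mathcal Z$.

Start from a ground state of the model without the tail. Flipping a set of spins costs at most $2b$ per spin in that model, where $b=6+h_{\max}$. On the larger side of the cut, flip every spin that is opposed by a tail field stronger than $b$. The mean energy gain is at least $Vg$, where $g=E(\varepsilon z/2-b)_+>0$ and $z$ is standard Gaussian.

The entropy is at most $V\log2$, so $E\log(\mathcal Z/\mathcal Z_0)\ge V(\beta g-\log2)$. With (C.1), we obtain $\bar d\ge gT/(2\varepsilon^2)$ whenever $T\le g/(2\log2)$. ∎

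## Appendix D. The magnetisation is positive

In a field $h'\in[h/2,h]$, write

$$
\langle\sigma_x\rangle=\tanh(\beta h'+\xi),\qquad\xi=\tfrac12\log\frac{\langle e^{\beta y}\rangle_c}{\langle e^{-\beta y}\rangle_c}.
$$

Here $y$ is the exchange field on $x$, and $\langle\cdot\rangle_c$ is the average with $x$ removed.

Reversing all the couplings at $x$ shows that $\xi$ is symmetric. Also $e^\xi\le\langle e^{\beta y}\rangle_c$, so $E(e^\xi)\le(\cosh\beta)^6e^{\beta^2\varepsilon^2/2}$. Thus $\xi$ is tight, uniformly in $L$ and $h'$. Symmetrising,

$$
E\langle\sigma_x\rangle=E\,\frac{\sinh2\beta h'}{\cosh2\beta h'+\cosh2\xi}\ge2\mu_0
$$

for some $\mu_0>0$ independent of $L$ and $h'$.

By Chernoff's bound,

$$
\langle\mathbf 1\{\mu<\mu_0\}\rangle\le e^{\beta hV\mu_0/2}\,\mathcal Z(h/2)/\mathcal Z(h).
$$

The logarithm of the right side has mean at most $-\beta hV\mu_0/2$. Its variance is $O(V)$, by the Efron-Stein and Gaussian Poincaré inequalities. Hence the probability that $\mu<\mu_0$ tends to zero. ∎

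## Appendix E. High temperature

We adapt the argument of [8, Proposition 5]. Let $b_n$ be the supremum of $\sum_yE(S_{xy}^2)$ over sites $x$, subsystems of at most $n$ spins, and arbitrary deterministic site fields.

For $y\ne x$ we have $S_{xy}=S_{xx}F_y$, where

$$
F_y=\tfrac12\big(\langle\sigma_y\rangle_{\sigma_x=1}-\langle\sigma_y\rangle_{\sigma_x=-1}\big).
$$

The function $F_y$ is odd in the row of couplings at $x$, so its mean over that row vanishes. Its derivative with respect to the coupling between $x$ and $z$ is $\frac\beta2(S^+_{yz}+S^-_{yz})$. Here $S^\pm$ are covariances in the system without $x$, with fields shifted by amounts that depend only on the row.

Bound the variance of $F_y$ over the row, one coordinate at a time. For a Gaussian coupling use the Poincaré inequality. For a binary coupling use $\operatorname{Var}F\le\frac12\int_{-1}^1F'(J)^2dJ$. Summing over $y$ gives

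$$
b_n\le1+\beta^2(6+\varepsilon^2)\,b_{n-1},\qquad b_0=0,
$$

which proves (ii). ∎
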